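\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newcommand{\FF}{{\cal F}}
\newcommand{\LL}{{\cal L}}
\newcommand{\RR}{{\cal R}}
\newcommand{\SC}{{\cal S}}
\newcommand{\EE}{{\cal E}}
\newcommand{\BR}{{\mathbb{R}}}
\newcommand{\fch}{\mathbf{1}}
\newcommand{\ve}{\varepsilon}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{corollary}[theorem]{\bf Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{example}[theorem]{\bf Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{American options in arbitrary exponential L\'evy models:
early exercise premium and optimal regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the early exercise premium formula in every multidimensional
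exponential L\'evy model, for every convex payoff with finite European
price. No Gaussian component, transition density or additional moment
is required. In pure jump models, and only in those, the formula extends
to all differences of convex functions. For semiconvex payoffs we obtain
sharp pointwise bounds on each term of the pricing equation and determine
the directions in which smooth fit holds. The main tool is the following
fact: in a L\'evy filtration, the local time at zero of a nonnegative
special semimartingale with continuous drift is singular with respect to
the Lebesgue measure.
\end{abstract}

\section{Introduction}

Consider $d\ge1$ assets whose prices under a pricing measure $P$ are
\begin{equation}\label{model}
X^{s,x,i}_t=x_ie^{(r-\delta_i)(t-s)+\xi^i_t-\xi^i_s},\quad
t\in[s,T],\quad i=1,\dots,d.
\end{equation}
The initial prices $x_i$ are positive, the interest rate $r$ and the
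dividend rates $\delta_i$ are nonnegative, and $\xi$ is a L\'evy process
such that each $e^{\xi^i}$ is a martingale. We write $a$ for its Gaussian
covariance matrix and $\nu$ for its L\'evy measure. A continuous payoff
$\psi:(0,\infty)^d\to\BR_+$ has European and American prices
\[
u^E(s,x)=Ee^{-r(T-s)}\psi(X^{s,x}_T),\qquad
u(s,x)=\sup_{s\le\tau\le T}Ee^{-r(\tau-s)}\psi(X^{s,x}_\tau),
\]
where $\tau$ runs over stopping times. We are interested in a formula
for the premium $u-u^E$ and in the regularity of $u$.

For the put on one asset, the premium was computed by Pham (1997) for jump
diffusions and by Lamberton and Mikou (2013) for L\'evy processes with
$a>0$ or $\nu(\BR)=\infty$. Convex payoffs in the multidimensional Black
and Scholes model were treated by Klimsiak and Rozkosz (2016). The closest
work to ours is Klimsiak and Rozkosz (2018). They assume that $\det a>0$,
that $\psi$ is convex with growth of order $p$, that
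\begin{equation}\label{oldmom}
\int_{\{|y|>1\}}|y|^2e^{2\lambda|y|}\,\nu(dy)<\infty
\quad\mbox{for some }\lambda>p,
\end{equation}
and some further integrability conditions. Their main theorem gives the
premium formula and places $u$ in a weighted $L^2$ Sobolev space
$W^{1,2}_\varrho$. For general semimartingale payoffs, Jacka (1993), El
Karoui et al.\ (1997) and Jacka and Norgilas (2019) determine the rate at
which the premium accrues, but only up to an unknown factor in $[0,1]$,
which comes from a local time.

As for regularity, Bayraktar and Xing (2012) proved local $W^{1,2}_q$
estimates, $q<\infty$, for nondegenerate one-dimensional jump diffusions
with variable coefficients, bounded semiconvex payoff and L\'evy density
$O(|y|^{-1-\alpha})$, $\alpha<2$. Smooth fit for the put was studied by
Lamberton and Mikou (2012). De Angelis and Peskir (2020) derive $C^1$
regularity from probabilistic regularity of the exercise boundary. For
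smooth obstacles and operators led by the fractional Laplacian, finer
H\"older estimates, which we do not recover, are due to Caffarelli and
Figalli (2013) and Borrin and Marcon (2021).

In the present paper the L\'evy process is arbitrary. Put
$g(z)=\psi(e^z)$ and $v(t,z)=u(t,e^z)$; exponentials, logarithms and
products of vectors are taken coordinatewise. Our main result is that, at
every starting point,
\begin{equation}\label{eep}
u(s,x)=u^E(s,x)+E\int_s^Te^{-r(t-s)}h(t,\ln X^{s,x}_t)\,dt,
\end{equation}
where
\begin{equation}\label{hdef}
h(t,z)=\fch_{\{v(t,z)=g(z)\}}\Big(rg(z)-\LL g(z)
-\int\big(v(t,z+y)-g(z+y)\big)\,\nu(dy)\Big)
\end{equation}
and $\LL$ is the generator of $\ln X$, evaluated pointwise. For convex
$\psi$ the only assumption is that $u^E$ is finite. The formula also holds
for locally semiconvex payoffs, and it holds for all differences of such
payoffs if and only if $a=0$. In these two statements the payoff process
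is assumed to be of class D.

For semiconvex payoffs satisfying a growth condition, we show that
$\partial_tv$ and the Gaussian and jump parts of $\LL v$ are each
$O((T-t)^{-1/2})$, locally uniformly in space. Smooth fit follows in all
directions orthogonal to those in which $\xi$ has finite variation. If
$\det a>0$, then before maturity $v$ is of class $C^1$ and has locally
bounded second space derivatives, and up to maturity it lies in a weighted
space $W^{1,2}_q$ for every $q<3$. The exponents $1/2$ and $3$ are sharp.
For convex payoffs with growth of order $p$, these results need only
$E|X^{0,x}_T|^p<\infty$ in place of (\ref{oldmom}).

Like Klimsiak and Rozkosz (2018), we study the increasing process of a
reflected backward stochastic differential equation (reflected BSDE). They
identify its density through parabolic regularity, which requires
$\det a>0$. We show instead that the local time mentioned above has no
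absolutely continuous part (Theorem \ref{thlt}). The proof compares a
process with its copy driven by a slightly perturbed noise. This device is
due to Tsirelson (1997), and Warren (1999) applied it to sticky Brownian
motion.

\section{Exponential L\'evy model}

We work with the L\'evy process $Z_t=(r-\delta_i)_{i\le d}\,t+\xi_t$ and
its augmented natural filtration $(\FF_t)$, and we write $Z^z=z+Z$. Then
\[
v(s,z)=\sup_{0\le\tau\le T-s}Ee^{-r\tau}g(Z^z_\tau).
\]
The martingale property of $e^{\xi^i}$ is not used before Section
\ref{seceep}. Until then, $Z$ is any L\'evy process. Its L\'evy--It\^o
decomposition is
\[
Z_t=bt+\sum_{k=1}^m\sigma_kW^k_t+\int_0^t\!\!\int_{\{|y|\le1\}}y\,
\tilde N(d\theta,dy)+\int_0^t\!\!\int_{\{|y|>1\}}y\,N(d\theta,dy),
\]
where $m\ge0$, the vectors $\sigma_k$ are linearly independent,
$a=\sum_k\sigma_k\sigma_k^*$, and $\tilde N=N-d\theta\,\nu(dy)$.

A function is \emph{locally semiconvex} if on each ball it becomes convex
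after adding a multiple of $|z|^2$. A difference of two such functions is
called a \emph{DC function}. Both notions are invariant under the
substitution $x=e^z$.

Fix a smooth probability density $\varphi$ supported in the unit ball, and
for a DC function $f$ put $f_n=f*(n^d\varphi(n\,\cdot))$. Since $f$ is
locally Lipschitz and has one-sided directional derivatives,
\[
\nabla f_n(z)=\int n\big(f(z-y/n)-f(z)\big)\nabla\varphi(y)\,dy
\]
converges for \emph{every} $z$. We denote the limit by $\nabla f(z)$. It
is the usual gradient wherever $f$ is differentiable. Set
\begin{align*}
R_yf(z)&=f(z+y)-f(z)-\fch_{\{|y|\le1\}}\,y\cdot\nabla f(z),\\
\partial_k^2f(z)&=\lim_{\ve\to0}\ve^{-2}
\big(f(z+\ve\sigma_k)+f(z-\ve\sigma_k)-2f(z)\big),
\end{align*}
and
\[
\LL f(z)=\frac12\sum_{k=1}^m\partial_k^2f(z)+b\cdot\nabla f(z)
+\int R_yf(z)\,\nu(dy).
\]
We say that $\LL f(z)$ is defined if the limits are finite and the
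integral converges absolutely. On smooth functions, $\LL$ is the generator
of $Z$. In (\ref{hdef}) we put $h=0$ wherever $\LL g$ is undefined or the
integral is infinite.

\begin{definition}
A \emph{weight} is a continuous function $w:\BR^d\to[1,\infty)$ such that
$w(z+y)\le w(z)w(y)$ and $\int_{\{|y|>1\}}w\,d\nu<\infty$. The class
$\SC_w(c)$ consists of the continuous functions $f$ such that, for
$z\in\BR^d$ and $|y|\le1$,
\[
|f(z)|\le cw(z),\qquad f(z+y)+f(z-y)-2f(z)\ge-cw(z)|y|^2.
\]
We put $\SC_w=\bigcup_c\SC_w(c)$.
\end{definition}

The function $w\equiv1$ is always a weight. The function
$w_p(z)=1+\sum_ie^{pz_i}$, $p\ge0$, is a weight if and only if
$E|e^{Z_T}|^p<\infty$ (Sato (1999, theorem 25.3)). Below, $C$ denotes
constants which may change from line to line. In estimates for $\SC_w(c)$
they depend only on $c,w,r,T$ and the law of $Z$.

Every weight satisfies $w(y)\le Ce^{C|y|}$. Write $Z=Z^\circ+Z^\bullet$,
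where $Z^\bullet$ is the sum of the jumps larger than $1$. The two parts
are independent. The variable $\sup_{t\le T}w(Z^\circ_t)$ has all moments,
because $Z^\circ$ has bounded jumps. The variable
$\sup_{t\le T}w(Z^\bullet_t)$ is at most $w(0)$ times the product of the
values of $w$ at the jumps of $Z^\bullet$, and this product is integrable.
Hence
\[
Ew^*<\infty,\quad\mbox{where }w^*=\sup_{t\le T}w(Z_t).
\]

If $f\in\SC_w(c)$, then $f+Cw(z)|\cdot-z|^2$ is convex and bounded by
$Cw(z)$ on the ball $B(z,3)$. So $f$ is Lipschitz on $B(z,2)$ with
constant $Cw(z)$ and has a nonempty subdifferential $\partial f(z)$.
Moreover, $f_n\in\SC_w(C)$, all derivatives of $f_n$ are $O(w)$, and both
$f_n$ and, in the limit, $f$ satisfy
\begin{equation}\label{sc}
|\nabla f(z)|+\int_{\{|y|>1\}}|R_yf(z)|\,\nu(dy)\le Cw(z),\qquad
R_yf(z)\ge-Cw(z)|y|^2\ \mbox{ if }|y|\le1.
\end{equation}
In particular, $\LL f\ge-Cw$ wherever it is defined.

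\begin{lemma}\label{lemcvx}
If $\psi\ge0$ is convex and $g\le cw$ for a weight $w$, then $g\in\SC_w$.
\end{lemma}
\begin{proof}
The convex function $\phi(x)=\psi(e^zx)$ is bounded by $Cw(z)$ on
$[e^{-2},e^2]^d$, so it is Lipschitz with constant $Cw(z)$ on
$[e^{-1},e]^d$. For $|y|\le1$ we get
$g(z+y)+g(z-y)\ge2\phi(\cosh y)\ge2g(z)-Cw(z)|y|^2$.
\end{proof}

\section{Optimal stopping problem and reflected BSDEs}

We shall assume that
\begin{enumerate}
\item[(D)] for every $z$, the process $g(Z^z)$ is of class D on $[0,T]$.
\end{enumerate}
This holds if $g\le cw$ for some weight $w$. Fix $(s,z)$ and put
$G_t=g(Z^z_t)$ and $Y_t=v(s+t,Z^z_t)$ for $t\le T-s$. We use two
classical facts. First, $e^{-rt}Y_t$ is the c\`adl\`ag Snell envelope of
$e^{-rt}G_t$ (El Karoui, Lepeltier and Millet (1992)). Second, as $G$ does
not jump at predictable times, there is a continuous increasing process
$K=K^{s,z}$ with $K_0=0$ such that
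\begin{equation}\label{snell}
e^{-rt}Y_t+\int_0^te^{-r\theta}\,dK_\theta\ \mbox{ is a martingale},
\qquad\int_0^{T-s}(Y_t-G_t)\,dK_t=0
\end{equation}
(El Karoui (1981, chapter II), Kobylanski and Quenez (2012)). Thus $Y$
solves a reflected BSDE with driver $-rY$ and barrier $G$. To find $K$,
we need the drift of the nonnegative process $Y-G$ on its zero set.

Let $\RR$ be the class of processes $Y=Y_0+M+A$ on $[0,T]$, where $M$ is
an $(\FF_t)$-local martingale, $A$ is continuous, adapted and of finite
variation, and $M_0=A_0=0$. By the martingale representation theorem
(Jacod and Shiryaev (2003, theorem III.4.34)) and the Lebesgue
decomposition,
\begin{equation}\label{dec}
M_t=\sum_{k=1}^m\int_0^tH^k_\theta\,dW^k_\theta
+\int_0^t\!\!\int U_\theta(y)\,\tilde N(d\theta,dy),\qquad
A_t=\int_0^t\beta_\theta\,d\theta+\Sigma_t,
\end{equation}
where $H,U,\beta$ are predictable and $d\Sigma$ is a.s.\ singular with
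respect to $dt$. When needed, we write $U^Y,\beta^Y,\Sigma^Y$. In
integrals against $dt$ or $dA$ we do not distinguish $Y_t$ from $Y_{t-}$.
We shall use several times that a continuous submartingale of finite
variation is increasing, by uniqueness of the Doob--Meyer decomposition.

\begin{theorem}\label{thlt}
Let $Y\in\RR$ be nonnegative. Then $\fch_{\{Y=0\}}\,d\Sigma\ge0$ and
\begin{equation}\label{drift}
\beta_t=\int U_t(y)\,\nu(dy)\qquad dt\otimes P\mbox{-a.e. on }\{Y=0\}.
\end{equation}
\end{theorem}
\begin{proof}
By stopping, we may assume that
$E\sup_t|M_t|+E\int_0^T|dA_t|<\infty$. Integrals of bounded predictable
processes against $M$ are then martingales. The predictable set
$\{Y_{t-}+U_t(y)<0\}$ is not charged by $N$, hence not by its compensator,
and we may assume it to be empty. Put
$\gamma_t=\fch_{\{Y_{t-}=0\}}\int U_t\,d\nu\in[0,\infty]$.

We treat the Gaussian and jump parts together. Let $\mathsf E$ be the
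disjoint union of $\BR^d$ and $\{1,\dots,m\}$, and let $\bar\nu$ be $\nu$
on the first part and the counting measure on the second. Let $\iota=1$ on
the first part and $\iota=0$ on the second, and put $U_t(k)=H^k_t$. By the
\emph{second-order term} of a function for a given increment we mean its
first-order Taylor remainder if $\iota=1$, and half of its Hessian form if
$\iota=0$. If $l$ and $p>0$ are affine functions with increments $\dot l$
and $\dot p$, a direct computation shows that the second-order term of
$l^2/p$ is
\begin{equation}\label{second}
\frac{(\dot l-l\dot p/p)^2}{p+\iota\dot p}.
\end{equation}
Throughout the proof, $s<t$ and $B\in\FF_s$ are arbitrary.

\emph{Step 1. The lower bound.} It\^o's formula for $\ve^2/(Y+\ve)$, the
compensation formula and (\ref{second}) give
\[
E\fch_B\int_s^t\fch_{\{Y_{\theta-}=0\}}\int_{\mathsf E}
\frac{U_\theta^2}{\ve+\iota U_\theta}\,d\bar\nu\,d\theta
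\le\ve+E\fch_B\int_s^t\frac{\ve^2}{(Y_\theta+\ve)^2}\,dA_\theta.
\]
Let $\ve\downarrow0$. We find that $H=0$ a.e.\ on $\{Y=0\}$, that $\gamma$
is $dt\otimes P$-integrable, and that
$\int\fch_{\{Y=0\}}\,dA-\int\gamma\,d\theta$ is a submartingale, hence
increasing. Therefore $\fch_{\{Y=0\}}\,d\Sigma\ge0$ and
$\fch_{\{Y=0\}}\beta\ge\gamma$. It remains to prove that
$\fch_{\{Y=0\}}\beta\le\gamma$.

\emph{Step 2. A perturbed copy.} Fix $\rho\in(0,1)$. Take independent
copies $Z^{(0)},Z^{(1)},Z^{(2)}$ of $Z$, and realize $Z$ together with a
copy $Z'$ as
\[
Z_t=Z^{(0)}_{\rho t}+Z^{(1)}_{(1-\rho)t},\qquad
Z'_t=Z^{(0)}_{\rho t}+Z^{(2)}_{(1-\rho)t}.
\]
A prime on a functional of $Z$ denotes the same functional of $Z'$. Both
$Z$ and $Z'$ are L\'evy processes in the filtration generated by the three
summands, so (\ref{dec}) and its primed version hold in this filtration.
For every integrable functional $\Xi$ of $Z$,
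\begin{equation}\label{stab}
E|\Xi-\Xi'|\to0\quad\mbox{as }\rho\uparrow1.
\end{equation}
Indeed, this is clear for bounded Lipschitz functions of finitely many
values of $Z$, and these are dense in $L^1$.

On $\Omega\times[0,T]\times\mathsf E\times\{0,1,2\}$ let $\mu$ be the
product of $P$, $d\theta$, $\bar\nu$ and the measure with masses
$\rho,1-\rho,1-\rho$. Let $(\eta,\eta')$ be $(U,U')$, $(U,0)$ or $(0,U')$
according as the last coordinate is $0$, $1$ or $2$. In It\^o's formula
for a function of $(Y,Y')$, the expected second-order contribution is the
$\mu$-integral of the second-order term for the increment $(\eta,\eta')$.
Put
\[
S=Y_-+Y'_-,\quad D=Y_--Y'_-,\quad
\dot S=\eta+\eta',\quad\dot D=\eta-\eta'.
\]
By (\ref{second}), the functions $(y+y')^2/(y+y'+\ve)$ and
$(y-y')^2/(y+y'+\ve)$ have second-order terms
\[
I_\ve=\frac{(\ve\dot S/(S+\ve))^2}{S+\ve+\iota\dot S},\qquad
J_\ve=\frac{(\dot D-D\dot S/(S+\ve))^2}{S+\ve+\iota\dot S}.
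\]
Both functions are Lipschitz on $\BR_+^2$, uniformly in $\ve$, so It\^o's
formula yields
\begin{equation}\label{apriori}
\sup_{\ve>0}\int(I_\ve+J_\ve)\,d\mu<\infty.
\end{equation}

\emph{Step 3. The main estimate.} We claim that, for fixed $\rho<1$,
\begin{equation}\label{claim}
\lim_{\ve\downarrow0}\int_{\{S>0\}}(I_\ve-J_\ve)^+\,d\mu=0.
\end{equation}
In this step we work on $\{S>0\}$. Let $\kappa=D/S\in[-1,1]$ and
\[
J_0=J_0(\eta,\eta')=\frac{(\dot D-\kappa\dot S)^2}{S+\iota\dot S},
\qquad\Gamma=J_0(U,0)+J_0(0,U').
\]
If the denominator vanishes, then both coordinates land at zero and the
numerator vanishes too; we then put $J_0=0$. By (\ref{apriori}) and
Fatou's lemma, $J_0$ is $\mu$-integrable. Since $1-\rho>0$, it follows
that $\Gamma$ is $\mu$-integrable. This is where the perturbation is used.

Let $j(x)=x^2/(S+\iota|x|)$. Then $I_\ve\le2j(\dot S)$. This is clear if
$\iota\dot S\ge0$. Otherwise $|\dot S|\le S$, and we use the inequality
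$S+\ve+\iota\dot S\ge\ve$, which in all cases gives
\begin{equation}\label{ito0}
I_\ve\le\frac{\ve\dot S^2}{(S+\ve)^2}\le\frac{\dot S^2}{S}.
\end{equation}
As $\sqrt j$ is subadditive, $I_\ve\le4(j(U)+j(U'))$. On the other hand,
\[
J_0(U,0)\ge(1-\kappa)^2j(U),\qquad J_0(0,U')\ge(1+\kappa)^2j(U'),
\]
and $(1-\kappa^2)^2\le4(1\pm\kappa)^2$. Hence
\begin{equation}\label{gam}
(1-\kappa^2)^2I_\ve\le16\,\Gamma.
\end{equation}
Now let $\lambda\in(0,1)$. From the identity
\[
\dot D-\frac{D\dot S}{S+\ve}=\kappa\,\frac{\ve\dot S}{S+\ve}
+(\dot D-\kappa\dot S)
\]
and the inequality $(x+x')^2\ge(1-\lambda)x^2-\lambda^{-1}x'^2$ we get
$J_\ve\ge(1-\lambda)\kappa^2I_\ve-\lambda^{-1}J_0$. Since
$1-\kappa^2\le\lambda+\lambda^{-1}(1-\kappa^2)^2$, it follows from
(\ref{gam}) that
\[
(I_\ve-J_\ve)^+\le2\lambda I_\ve
+\min\{I_\ve,\lambda^{-1}(16\,\Gamma+J_0)\}.
\]
By the first inequality in (\ref{ito0}), $I_\ve\to0$ pointwise. So the
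integral of the minimum tends to zero by dominated convergence. Using
(\ref{apriori}) and letting $\lambda\downarrow0$ proves (\ref{claim}).

\emph{Step 4. The upper bound.} The function
$\Lambda_\ve(y,y')=4yy'/(y+y'+\ve)$ has second-order term $I_\ve-J_\ve$.
On $\{S=0\}$ we have $H=H'=0$ a.e.\ by Step 1, so there
\[
I_\ve-J_\ve=\frac{4\eta\eta'}{\ve+\iota(\eta+\eta')}
\le\iota(\eta+\eta')\quad\mu\mbox{-a.e.}
\]
The partial derivatives of $\Lambda_\ve$ lie in $[0,4]$ and vanish at the
origin. At $(Y_-,Y'_-)$ they converge, as $\ve\downarrow0$, to
\[
c_1=4(Y'_-/S)^2\fch_{\{S>0\}},\qquad c_2=4(Y_-/S)^2\fch_{\{S>0\}}.
\]
It\^o's formula and (\ref{claim}) therefore give
\begin{align*}
E\fch_B\big(\Lambda_0(Y_t,Y'_t)-\Lambda_0(Y_s,Y'_s)\big)
&\le E\fch_B\int_s^t(c_1\beta+c_2\beta'+\gamma+\gamma')\,d\theta\\
&\quad+4E\fch_B\int_s^t(|d\Sigma|+|d\Sigma'|),
\end{align*}
where $\Lambda_0=\lim\Lambda_\ve$ is Lipschitz and $\Lambda_0(y,y)=2y$.

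Let $\rho\uparrow1$. The law of the unprimed processes does not depend on
$\rho$. By (\ref{stab}), the differences $Y-Y'$, $\beta-\beta'$,
$\gamma-\gamma'$ and $\fch_{\{Y=0\}}-\fch_{\{Y'=0\}}$ tend to zero in
$L^1(d\theta\otimes P)$. In particular, $c_i-\fch_{\{Y>0\}}\to0$ in
measure for $i=1,2$. Applying (\ref{stab}) also to $Y_s$, $Y_t$ and
$\int_s^t|d\Sigma|$, and dividing by $2$, we obtain
\[
E\fch_B(A_t-A_s)\le E\fch_B\Big(\int_s^t(\fch_{\{Y>0\}}\beta+\gamma)
\,d\theta+4\int_s^t|d\Sigma|\Big).
\]
Thus $\int(\gamma-\fch_{\{Y=0\}}\beta)\,d\theta+5\int|d\Sigma|$ is a
submartingale, hence increasing. So is its absolutely continuous part,
which means that $\gamma\ge\fch_{\{Y=0\}}\beta$ a.e.
\end{proof}

\begin{corollary}\label{corbsde}
Let $G\in\RR$ and $Y_t=Y_0-\int_0^tf_\theta\,d\theta-K_t+M_t$. Here $f$ is
progressively measurable with integrable paths, $M$ is a local martingale,
and $K$ is continuous, adapted and increasing. Assume that $Y\ge G$ and
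$\int(Y-G)\,dK=0$. Then
\[
dK_t=\fch_{\{Y_t=G_t\}}\Big(-f_t-\beta^G_t-\int(U^Y_t-U^G_t)\,d\nu\Big)dt
+dK^{\rm sing}_t,
\]
where $0\le dK^{\rm sing}\le\fch_{\{Y=G\}}(d\Sigma^G)^-$.
\end{corollary}
\begin{proof}
Write $dK=k\,dt+dK^{\rm sing}$ for the Lebesgue decomposition. Both parts
are carried by $\{Y=G\}$. Apply Theorem \ref{thlt} to $Y-G$, for which
$\beta=-f-k-\beta^G$ and $\Sigma=-K^{\rm sing}-\Sigma^G$.
\end{proof}

\begin{remark}
(i) By Tanaka's formula, (\ref{drift}) says that the local time of $Y$ at
zero equals $2\int\fch_{\{Y=0\}}\,d\Sigma$, so it is singular. The
assumption on the filtration cannot be dropped: sticky Brownian motion,
$dY=\fch_{\{Y>0\}}\,dW+\fch_{\{Y=0\}}\,dt$, violates (\ref{drift}).
\smallskip\\
(ii) For a Brownian filtration and a barrier which is an It\^o process, El
Karoui et al.\ (1997, proposition 4.2) proved that
$0\le dK\le\fch_{\{Y=G\}}(f+\beta^G)^-\,dt$. By Corollary \ref{corbsde},
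the second inequality is always an equality in that setting.
\end{remark}

\section{It\^o's formula for nonsmooth payoffs}

To apply Corollary \ref{corbsde} we need the drift of $g(Z^z)$. A convex
function of a semimartingale is a semimartingale, and its decomposition
can be reached by mollification (see Carlen and Protter (1992)). Our task
is to identify the limit, although the law of $Z^z_t$ may be concentrated
on points where $g$ is not differentiable. The following estimate takes
the place of bounds on a transition density. Put
$\omega(\ve)=(\int_{\{|y|\le\ve\}}|y|^2\,\nu(dy))^{1/2}$.

\begin{lemma}\label{lemkey}
Let $f\in\SC_w(c)$, $z\in\BR^d$, $t\in(0,T]$ and $\ve\in(0,1]$. Then
\begin{equation}\label{small}
E\int_{\{|y|\le\ve\}}|R_yf(Z^z_t)|\,\nu(dy)\le Cw(z)\,\omega(\ve)\,t^{-1/2}.
\end{equation}
Moreover, $\LL f(Z^z_t)$ is a.s.\ defined and
$E|\LL f(Z^z_t)|\le Cw(z)t^{-1/2}$.
\end{lemma}
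\begin{proof}
For $|y|\le1$ we have
$R_yf(x)+R_{-y}f(x+y)=y\cdot(\nabla f(x+y)-\nabla f(x))$. By (\ref{sc}),
\begin{equation}\label{mono}
|R_yf(x)|\le y\cdot(\nabla f(x+y)-\nabla f(x))+Cw(x)|y|^2.
\end{equation}
Let $O=\{\ve'<|y|\le\ve\}$ with $\ve'>0$, and let
$M^O_t=\int_0^t\int_Oy\,\tilde N(d\theta,dy)$. Adding to $N$ an atom at
$(\theta,y)\in[0,t]\times O$ adds $y$ to $Z_t$. Hence, by Mecke's formula
(Last and Penrose (2017, theorem 4.1)),
\[
E\int_0^t\!\!\int_Oy\cdot\nabla f(Z^z_t)\,N(d\theta,dy)
=tE\int_Oy\cdot\nabla f(Z^z_t+y)\,\nu(dy).
\]
It follows that
\begin{align*}
&E\int_Oy\cdot\big(\nabla f(Z^z_t+y)-\nabla f(Z^z_t)\big)\,\nu(dy)
=t^{-1}E\big(M^O_t\cdot\nabla f(Z^z_t)\big)\\
&\qquad\le Ct^{-1}w(z)\,Ew(Z^\bullet_t)\,\|w(Z^\circ_t)\|_2\,\|M^O_t\|_2
\le Cw(z)\,\omega(\ve)\,t^{-1/2}.
\end{align*}
Combining this with (\ref{mono}) and letting $\ve'\downarrow0$ gives
(\ref{small}).

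Let $\mu_{k,y}$ be the second derivative, in the sense of distributions,
of $\BR\ni x\mapsto f(y+x\sigma_k)$. Semiconvexity and the Lipschitz bound
give $|\mu_{k,y}|([j,j+1])\le Cw(y)e^{C|j|}$ for integers $j$. The density
$\phi_t$ of $W^k_t$ is at most $t^{-1/2}e^{-x^2/2T}$, so
\begin{equation}\label{gauss}
\int\phi_t\,d|\mu_{k,y}|\le Cw(y)t^{-1/2}.
\end{equation}
By differentiation of measures on the line,
$\partial^2_kf(y+x\sigma_k)$ is finite for a.e.\ $x$ and is the density
of the absolutely continuous part of $\mu_{k,y}$. The singular part
$\mu^{\rm sing}_{k,y}$ is nonnegative and is carried by the set where this
limit is $+\infty$. The variable $\hat Z^k_t=Z^z_t-\sigma_kW^k_t$ is
independent of $W^k_t$, and $Ew(\hat Z^k_t)\le Cw(z)$. Conditioning on it,
we see that $\partial_k^2f(Z^z_t)$ is a.s.\ finite and
$E|\partial_k^2f(Z^z_t)|\le Cw(z)t^{-1/2}$. The remaining terms of $\LL f$
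are bounded by (\ref{sc}).
\end{proof}

Consider the following condition on a DC function $g$.
\begin{enumerate}
\item[(G)] $g=g_1-g_2$, where $g_1,g_2$ are locally semiconvex and, for all
$k\le m$ and $y\in\BR^d$, the second derivative of
$x\mapsto g_2(y+x\sigma_k)$ is an absolutely continuous measure.
\end{enumerate}
It holds if $g$ is locally semiconvex. If $a=0$, it holds for every DC
function.

\begin{proposition}\label{propito}
Let $g\ge0$ be a DC function satisfying {\rm(D)}, and let $z\in\BR^d$.
Then $G=g(Z^z)$ belongs to $\RR$, and $dt\otimes P$-a.e., $\LL g(Z^z_t)$ is
defined and equal to $\beta^G_t$. Under {\rm(G)}, the process $\Sigma^G$ is
increasing.
\end{proposition}
\begin{proof}
We first consider $f\in\SC_1$, that is, $w\equiv1$. By It\^o's formula,
\[
f_n(Z^z_t)=f_n(z)+M^n_t+A^n_t,\qquad
A^n_t=\int_0^t\LL f_n(Z^z_\theta)\,d\theta.
\]
We have $f_n\to f$ uniformly, $\nabla f_n\to\nabla f$ pointwise and
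boundedly, and $|f_n(x+y)-f_n(x)|\le C(1\wedge|y|)$. Hence the martingales
$M^n$ converge in $L^2$, uniformly on $[0,T]$, and so do the processes
$A^n$. Call the limits $M$ and $A$. Then $A$ is continuous, and $A_t+Ct$
is increasing because $\LL f_n\ge-C$. Thus $f(Z^z)\in\RR$. Put
$\Sigma=A-\int\LL f(Z^z_\theta)\,d\theta$. We show that $\Sigma$ is
increasing and singular.

Let $\chi$ be bounded and continuous. Along a subsequence, the measures
$dA^n+C\,dt$ converge weakly a.s.\ to $dA+C\,dt$, which does not charge the
jump times of $Z$. Their masses are bounded in $L^2$. So along this
subsequence
\[
E\int_0^t\chi(Z^z_\theta)\,dA^n_\theta\to
E\int_0^t\chi(Z^z_\theta)\,dA_\theta.
\]
We compute the same limit term by term. By (\ref{small}), applied to $f_n$
and $f$, and by dominated convergence on $\{|y|>\ve\}$, the drift and jump
terms of $\LL f_n(Z^z)$ converge in $L^1(dt\otimes P)$ to those of
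$\LL f(Z^z)$. For the $k$-th Gaussian term we condition on
$\hat Z^k_\theta$. The measures $\mu_{k,y}$ of $f_n$ converge vaguely to
those of $f$, and the bounds leading to (\ref{gauss}) are uniform in $n$.
After subtracting the absolutely continuous parts, we are left with
\begin{equation}\label{revuz}
E\int_0^t\chi(Z^z_\theta)\,d\Sigma_\theta
=\frac12\sum_{k=1}^m\int_0^tE\int\chi(\hat Z^k_\theta+x\sigma_k)
\phi_\theta(x)\,\mu^{\rm sing}_{k,\hat Z^k_\theta}(dx)\,d\theta.
\end{equation}
Taking $\chi=1$ gives
$Ef(Z^z_t)\ge f(z)+E\int_0^t\LL f(Z^z_\theta)\,d\theta$ for all $z$ and
$t$. By the Markov property, $\Sigma$ is a submartingale, hence increasing.
Both sides of (\ref{revuz}) are now integrals of $\chi$ against finite
measures, so (\ref{revuz}) holds for bounded Borel $\chi$. The measure on
the right is carried by ${\cal N}=\bigcup_k\{\partial_k^2f=+\infty\}$.
Therefore $d\Sigma$ is carried by $\{\theta:Z^z_\theta\in{\cal N}\}$, which
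is a.s.\ Lebesgue null by Lemma \ref{lemkey}. So $\Sigma$ is singular. By
(\ref{revuz}), it vanishes if all the measures $\mu_{k,y}$ are absolutely
continuous.

Now let $g=g_1-g_2$ with $g_1,g_2$ locally semiconvex. Let
$\tau=T\wedge\inf\{t:|Z_t|\ge R\}$, and choose $\zeta\in C_c^\infty$ with
$0\le\zeta\le1$ and $\zeta=1$ on $B(z,R+1)$. The first part applies to
$\zeta g_1,\zeta g_2\in\SC_1$. The remainder $\bar g=(1-\zeta)g\ge0$
satisfies
\[
\bar g(Z^z_{t\wedge\tau})=\int_0^{t\wedge\tau}\!\!\int
\bar g(Z^z_{\theta-}+y)\,N(d\theta,dy).
\]
This is integrable by (D), and its compensator is
$\int_0^{t\wedge\tau}\LL\bar g(Z^z_\theta)\,d\theta$. Adding the three
decompositions proves the first assertion on $[0,\tau]$. Under (G),
$\zeta g_2$ contributes no singular part, which proves the second. It
remains to let $R\to\infty$.
\end{proof}

\section{Obstacle problem}

\subsection{The reflecting process}

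\begin{theorem}\label{thmain}
Let $Z$ be any L\'evy process, and let $g\ge0$ be a DC function satisfying
{\rm(D)}. Then for every $(s,z)\in[0,T)\times\BR^d$ the process $K$ of
{\rm(\ref{snell})} satisfies
\[
dK_t=h(s+t,Z^z_t)\,dt+dK^{\rm sing}_t,
\]
where $h$ is given by {\rm(\ref{hdef})} and
$0\le dK^{\rm sing}\le\fch_{\{Y=G\}}(d\Sigma^G)^-$. If {\rm(G)} holds,
then $K^{\rm sing}=0$.
\end{theorem}
\begin{proof}
By Proposition \ref{propito}, Corollary \ref{corbsde} applies with $f=-rY$
and $\beta^G=\LL g(Z^z)$. At each atom $(t,y)$ of $N$, the jump of $Y-G$
equals both $U^Y_t(y)-U^G_t(y)$ and
\[
v(s+t,Z^z_{t-}+y)-g(Z^z_{t-}+y)-(Y_{t-}-G_{t-}).
\]
The function $v$ is lower semicontinuous by Fatou's lemma, so both
expressions are predictable. Hence they agree
$P\otimes dt\otimes\nu$-a.e. On the contact set the last bracket vanishes
and $-f=rg(Z^z)$, which gives the result.
\end{proof}

\subsection{Regularity of the value function}

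In this subsection $w$ is a weight, $g\in\SC_w$ and $g\ge0$, so (D) and
(G) hold. We put $\ell(t,z)=w(z)(T-t)^{-1/2}$, and $\partial v(t,z)$
denotes the subdifferential of $v(t,\cdot)$ at $z$. Deducing second-order
bounds from semiconvexity and a bound on $\partial_tv$ is a classical
argument (see, e.g., Jaillet, Lamberton and Lapeyre (1990) and Caffarelli
and Figalli (2013)). Lemma \ref{lemkey} makes it available for all L\'evy
processes and for nonsmooth payoffs.

\begin{theorem}\label{threg}
For any L\'evy process $Z$, the function $v$ has the following properties.
\begin{enumerate}
\item[\rm(i)] $v(t,\cdot)\in\SC_w(C)$ for all $t$, and for $s\le t\le T$,
\[
0\le v(s,z)-v(t,z)\le Cw(z)\big(\sqrt{T-s}-\sqrt{T-t}\,\big).
\]
\item[\rm(ii)] Let $t<T$ and $z\in\BR^d$. For every $y$ in the range of $a$
with $|y|\le1$,
\begin{equation}\label{c11}
|v(t,z+y)+v(t,z-y)-2v(t,z)|\le C\ell(t,z)|y|^2,
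\end{equation}
and for every $p\in\partial v(t,z)$,
\begin{equation}\label{jumpbd}
\int\big|v(t,z+y)-v(t,z)-\fch_{\{|y|\le1\}}\,p\cdot y\big|\,\nu(dy)
\le C\ell(t,z).
\end{equation}
\item[\rm(iii)] $\partial_tv+\LL v=rv-h$ and $0\le h\le Cw$ a.e.\ in
$(0,T)\times\BR^d$.
\item[\rm(iv)] If $\det a>0$, then $|\partial_tv|+|\nabla^2v|\le C\ell$
a.e., and for $1\le q<3$ and all $z$,
\[
\int_0^T\!\!\int_{B(z,1)}(|\partial_tv|+|\nabla^2v|)^q\,dy\,dt\le C_qw(z)^q.
\]
\end{enumerate}
\end{theorem}
\begin{proof}
(i) If $g\in\SC_w(c)$, then each function $z\mapsto Ee^{-r\tau}g(Z^z_\tau)$
belongs to $\SC_w(cEw^*)$, and this class is closed under suprema. Clearly
$v$ is nonincreasing in time. Let $\tau\le T-s$ and
$\tau'=\tau\wedge(T-t)$. By Dynkin's formula and Lemma \ref{lemkey},
\[
Ee^{-r\tau}g_n(Z^z_\tau)-Ee^{-r\tau'}g_n(Z^z_{\tau'})
\le\int_{T-t}^{T-s}E|(\LL-r)g_n(Z^z_\theta)|\,d\theta
\le Cw(z)\int_{T-t}^{T-s}\frac{d\theta}{\sqrt\theta}.
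\]
Let $n\to\infty$ and take the supremum over $\tau$.

(ii) Put $f=v(t,\cdot)$. By (\ref{snell}),
$e^{-r\ve}Ev(t+\ve,Z^z_\ve)\le f(z)$ for $\ve\le T-t$. Together with (i),
this gives $Ef(Z^z_\ve)-f(z)\le C\ell(t,z)\ve$. Mollifying and letting
$\ve\downarrow0$, we get $\LL f_n\le C\ell$. In view of (\ref{sc}) and of
$\partial_k^2f_n\ge-Cw$, this implies
\begin{equation}\label{terms}
\sum_k|\partial_k^2f_n|+\int|R_yf_n|\,\nu(dy)\le C\ell.
\end{equation}
The quadratic form $\nabla^2f_n+Cw\,{\rm Id}$ is nonnegative and is at most
$C\ell$ at each $\sigma_k$. So it is at most $C\ell|y|^2$ on their span.
Letting $n\to\infty$ gives (\ref{c11}). By Fatou's lemma, (\ref{terms})
gives (\ref{jumpbd}) for $p=\nabla f(z)$, and then for every limit $p$ of
gradients at points tending to $z$. The convex hull of these limits is
$\partial f(z)$ (Rockafellar (1970, theorem 25.6)), and the left-hand side
of (\ref{jumpbd}) is convex in $p$. This proves (ii). We also note that
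$|\LL f_n|\le C\ell$, so Dynkin's formula yields
\begin{equation}\label{twosided}
|Ev(t,Z^z_\ve)-v(t,z)|\le C\ell(t,z)\ve,\quad\ve\in[0,T].
\end{equation}

(iii) We have $h\le Cw$ because $\LL g\ge-Cw$. As $K$ is increasing for
each starting point, Theorem \ref{thmain} and Fubini's theorem give
$h\ge0$ a.e. Moreover,
\[
e^{-r\ve}Ev(s+\ve,Z^z_\ve)-v(s,z)
=-E\int_0^\ve e^{-r\theta}h(s+\theta,Z^z_\theta)\,d\theta.
\]
Convolve this identity with a mollifier $\phi$ in $(s,z)$, divide by $\ve$
and let $\ve\downarrow0$. We get $(\partial_t+\LL-r)(v*\phi)=-h*\phi$. By
(i) and (ii), the left-hand side is the convolution of $\phi$ with the
locally bounded function $(\partial_t+\LL-r)v$. This proves (iii).

(iv) The pointwise bound follows from (i) and (\ref{c11}). On $B(z,2)$,
semiconvexity gives $|\nabla^2v|\le C(\Delta v+Cw(z))$. By the divergence
theorem and the gradient bound,
$\int_{B(z,2)}|\nabla^2v(t,y)|\,dy\le Cw(z)$. Taylor's formula and (iii)
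then give $\int_{B(z,1)}|\partial_tv(t,y)|\,dy\le Cw(z)$ for a.e.\ $t$.
Combining these bounds with the pointwise one, we see that the inner
integral in (iv) is at most $C_qw(z)^q(T-t)^{-(q-1)/2}$. This is integrable
in $t$ if $q<3$.
\end{proof}

\begin{remark}
(i) Under the assumptions of Klimsiak and Rozkosz (2018, theorem 5.3),
$w_p$ is a weight and $g\in\SC_{w_p}$ by Lemma \ref{lemcvx}. Take $q=2$ in
(iv) and sum over a covering by unit balls against $e^{-2\lambda|z|}$,
$\lambda>p$. This gives their conclusion $u\in W^{1,2}_\varrho$ on
$(0,\infty)^d$. The other orthants considered there reduce to this one by
reflection.
\smallskip\\
(ii) For the Black and Scholes call without dividends we have $u=u^E$, and
$\nabla^2v$ is of order $(T-t)^{-1/2}$ on an interval of length
$(T-t)^{1/2}$. So the rate in $\ell$ is optimal and (iv) fails for $q=3$.
For the Black and Scholes put with $r>0$, $\nabla^2v$ jumps at the exercise
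boundary, so boundedness cannot be improved to continuity.
\end{remark}

Let $F$ be the subspace of those $\eta$ for which $\eta\cdot Z$ has finite
variation, that is,
\[
F=\Big\{\eta\in\BR^d:\ a\eta=0,\
\int_{\{|y|\le1\}}|\eta\cdot y|\,\nu(dy)<\infty\Big\}.
\]

\begin{corollary}\label{corfit}
If a vector $\mathbf e$ is orthogonal to $F$, then the derivative of $v$ in
the direction $\mathbf e$ exists and is continuous on $[0,T)\times\BR^d$.
If $r>0$ and $\mathbf e$ is not orthogonal to $F$, this fails for some
nonnegative $g\in\SC_1$.
\end{corollary}
\begin{proof}
Let $p,p'\in\partial v(t,z)$ and $\eta=p-p'$. By (\ref{jumpbd}),
$\int_{\{|y|\le1\}}|\eta\cdot y|\,\nu(dy)<\infty$. By semiconvexity and
(\ref{c11}), $\eta\cdot y\le C\ell(t,z)|y|^2$ for small $y$ in the range of
$a$, so $a\eta=0$. Thus $\eta\in F$. If $\mathbf e\perp F$, then
$\mathbf e\cdot p$ is constant on $\partial v(t,z)$, so the directional
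derivative exists. It is continuous because $\partial v$ is locally bounded
and has a closed graph.

Conversely, take $\eta\in F$ with $\eta\cdot\mathbf e\neq0$. As
$\eta\cdot Z$ has finite variation, $E(1\wedge|\eta\cdot Z_t|)\le c_0t$ for
some $c_0\ge0$. Let $g(z)=c_0/r+1-e^{-|\eta\cdot z|}$. Then $g\in\SC_1$ and
$Eg(Z^z_t)\le g(z)+c_0t\le e^{rt}g(z)$. Hence $v=g$, which has no
derivative in the direction $\mathbf e$ at the origin.
\end{proof}

We turn to the time derivative. Write
$Ee^{i\eta\cdot Z_t}=e^{-t\Phi(\eta)}$ and consider the condition
\begin{enumerate}
\item[(S)] for some $\alpha\in[1,2]$, the functions
$\lambda^{-\alpha}\Phi(\lambda\,\cdot)$ converge locally uniformly as
$\lambda\to\infty$ to a function $\Phi_0$ with ${\rm Re}\,\Phi_0(\eta)>0$
for $\eta\ne0$.
\end{enumerate}
If $\det a>0$, then (S) holds with $\alpha=2$, whatever $\nu$ is. It also
holds for normal inverse Gaussian processes and for CGMY processes with
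index in $(1,2)$. For the heat operator, the next result corresponds to the
continuity of the temperature in the Stefan problem (Caffarelli and
Friedman (1979)).

\begin{theorem}\label{thc1}
Under {\rm(S)}, $v\in C^1([0,T)\times\BR^d)$.
\end{theorem}
\begin{proof}
By (S), ${\rm Re}\,\Phi(\eta)\ge c|\eta|^\alpha-C$ with $c>0$. For
$\eta\in F$ we have ${\rm Re}\,\Phi(\lambda\eta)=o(\lambda)$, so $F=\{0\}$.
Hence $\nabla v$ is continuous by Corollary \ref{corfit}. By Fourier
inversion and Scheff\'e's lemma, for $s>0$ the variable
$\ve^{-1/\alpha}Z_{\ve s}$ has a density $p^\ve_s$, which converges as
$\ve\downarrow0$, uniformly and in $L^1$, to the density $p_s$ with
characteristic function $e^{-s\Phi_0}$. Since $\alpha\ge1$, $p_s$ is real
analytic and therefore positive a.e.

Let $\vartheta=-\partial_tv$, so that $0\le\vartheta\le C\ell$. We must
show that $\vartheta$ has a continuous version. Enlarging $T$, we need only
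consider points $(t_0,z_0)$ with $0<t_0<T$. Put
\[
\vartheta^n(t,z)=n\big(v(t,z)-v(t+1/n,z)\big),\qquad
\bar\vartheta_\ve(t,z)=\frac1\ve\int_0^\ve E\vartheta(t+s,Z^z_s)\,ds.
\]
Then $0\le\vartheta^n\le C\ell$ and $\vartheta^n\to\vartheta$ a.e. On the
closed set $\EE=\{v=g\}$ we have $\vartheta^n=0$, so $\vartheta=0$ a.e.\
there. The function $\bar\vartheta_\ve$ is continuous for $t+\ve<T$,
because it is the convolution of $\vartheta$ with a kernel in
$L^1(w\,ds\,dy)$ and translations are continuous in this space.

Suppose that $(t_0,z_0)\notin\EE$. Let $\tau$ be the exit time of $Z$ from
a sufficiently small ball about $0$. For $(t,z)$ near $(t_0,z_0)$, large
$n$ and small $s$, (\ref{snell}) gives
\begin{equation}\label{meanval}
\vartheta^n(t,z)=Ee^{-r(s\wedge\tau)}
\vartheta^n(t+s\wedge\tau,Z^z_{s\wedge\tau}).
\end{equation}
Hence $|\vartheta^n(t,z)-E\vartheta^n(t+s,Z^z_s)|\le
C'E\,w^*(s+\fch_{\{\tau\le s\}})$, where $C'$ depends on $(t_0,z_0)$.
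Average over $s\in(0,\ve)$ and let $n\to\infty$. We find that
$\bar\vartheta_\ve\to\vartheta$ in $L^\infty$ near $(t_0,z_0)$. So
$\vartheta$ has a continuous version off $\EE$.

Suppose now that $(t_0,z_0)\in\EE$, and let $c_0$ be the essential upper
limit of $\vartheta$ at this point. It suffices to show that $c_0=0$. For
any $(t,z)$, let $\tau$ be the first time $\theta$ at which
$(t+\theta,Z^z_\theta)\in\EE$. By (\ref{snell}), relation (\ref{meanval})
holds with $\le$ in place of equality. As $\vartheta^n$ is nonnegative and
vanishes on $\EE$, we get $\vartheta^n(t,z)\le E\vartheta^n(t+s,Z^z_s)$.
Therefore $\vartheta\le\bar\vartheta_\ve$ a.e., and by continuity
\[
c_0\le\bar\vartheta_\ve(t_0,z_0)
=\int_0^1\!\!\int\Theta_\ve(s,y)p^\ve_s(y)\,dy\,ds,\qquad
\Theta_\ve(s,y)=\vartheta(t_0+\ve s,z_0+\ve^{1/\alpha}y).
\]
By the definition of $c_0$ and the integrability of $w^*$, we have
$\iint(\Theta_\ve-c_0)^+p^\ve_s\,dy\,ds\to0$. Together with the last
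display, this gives $\iint|\Theta_\ve-c_0|\,p^\ve_s\,dy\,ds\to0$. Since
$p_s>0$ a.e., $\Theta_\ve\to c_0$ in measure on bounded subsets of
$(0,1)\times\BR^d$. By Fatou's lemma, for every fixed $\lambda\in(0,1)$,
\begin{align*}
c_0&\le\liminf_{\ve\downarrow0}\int_0^1\!\!\int
\Theta_\ve(s,y)p^\ve_\lambda(y)\,dy\,ds\\
&=\liminf_{\ve\downarrow0}\frac1\ve E\big(v(t_0,Z^{z_0}_{\lambda\ve})
-v(t_0+\ve,Z^{z_0}_{\lambda\ve})\big).
\end{align*}
Because $v(t_0,z_0)=v(t_0+\ve,z_0)$, estimate (\ref{twosided}) bounds the
right-hand side by $C\ell(t_0,z_0)\lambda$. Letting $\lambda\downarrow0$
gives $c_0=0$.
\end{proof}

We do not know whether (S) can be replaced by $F=\{0\}$ in Theorem
\ref{thc1}.

\section{The early exercise premium formula}\label{seceep}

We return to the model (\ref{model}), in which the processes $e^{\xi^i}$
are martingales.

\begin{corollary}\label{coreep}
Formula {\rm(\ref{eep})} holds for all $s\in[0,T)$ and $x\in(0,\infty)^d$
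whenever $g$ satisfies {\rm(D)} and {\rm(G)}. In particular, it holds in
each of the following cases.
\begin{enumerate}
\item[\rm(i)] $\psi$ is convex and $u^E(0,x)<\infty$ for all $x$.
\item[\rm(ii)] $\psi$ is locally semiconvex and {\rm(D)} holds.
\item[\rm(iii)] $a=0$, $\psi$ is a DC function and {\rm(D)} holds.
\end{enumerate}
If $a\ne0$, then {\rm(\ref{eep})} fails for some bounded DC payoff.
\end{corollary}
\begin{proof}
By (\ref{snell}), $u(s,x)-u^E(s,x)=E\int_0^{T-s}e^{-rt}\,dK_t$ with
$K=K^{s,\ln x}$. So the first assertion, and with it (ii) and (iii),
follows from Theorem \ref{thmain}. In case (i) we have to check (D). For
$t\le T$, the vector $(x_ie^{(r-\delta_i)t})_{i\le d}$ stays in a box with
vertices $x^{(j)}\in(0,\infty)^d$. By convexity and Jensen's inequality,
\[
0\le\psi(X^{0,x}_t)\le\sum_j\psi(x^{(j)}e^{\xi_t})
\le\sum_jE\big(\psi(x^{(j)}e^{\xi_T})\,|\,\FF_t\big).
\]
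The right-hand side is a uniformly integrable martingale because
$u^E(0,\cdot)$ is finite. This gives (D).

If $a_{ii}>0$, take $\psi(x)=x_i\wedge1$. The discounted payoff is a
minimum of two supermartingales, so $u=\psi$ and $K^{\rm sing}=-\Sigma^G$.
Apply (\ref{revuz}) to $f=-g\in\SC_1$. For some $k$ the $i$-th coordinate
of $\sigma_k$ is nonzero, and then every $\mu_{k,y}$ has an atom. Hence
$EK^{\rm sing}_{T-s}>0$, and (\ref{eep}) fails.
\end{proof}

Since $K$ is increasing, $h$ may be replaced by $h^+$ in (\ref{eep}). In
this form the equation determines the price.

\begin{proposition}
Assume {\rm(D)} and {\rm(G)}. Let $\tilde u\ge\psi$ be continuous on
$[0,T]\times(0,\infty)^d$, and define $\tilde h$ by {\rm(\ref{hdef})} with
$\tilde v(t,z)=\tilde u(t,e^z)$ in place of $v$. If $\tilde u$ satisfies
{\rm(\ref{eep})} for all $(s,x)$ with $\tilde h^+$ in place of $h$, then
$\tilde u=u$.
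\end{proposition}
\begin{proof}
By the Markov property,
$e^{-rt}\tilde v(s+t,Z^z_t)+\int_0^te^{-r\theta}
\tilde h^+(s+\theta,Z^z_\theta)\,d\theta$ is a martingale. Optional
stopping gives $\tilde v(s,z)\ge Ee^{-r\tau}g(Z^z_\tau)$ for every
$\tau\le T-s$. Equality holds for the first time at which $\tilde v=g$,
because $\tilde h$ vanishes before that time.
\end{proof}

\begin{remark}
In the setting and notation of Klimsiak and Rozkosz (2018), we have
$\nabla u=\nabla\psi$ a.e.\ on $\{u=\psi\}$, so
$h(t,\ln x)=\fch_{\{u=\psi\}}(-\Psi-L_Iu)(t,x)$ a.e. Here
$\Psi=\LL_{BS}\psi-r\psi$, and $\LL_{BS}$ and $L_I$ are the Black and
Scholes part and the jump part of the generator of $X$. As $h\ge0$ and, by
convexity, $L_Iu\ge0$, we have $h=0$ a.e.\ on $\{\Psi\ge0\}$. Thus
(\ref{eep}) reduces to their formula, whose density is
$\fch_{\{u=\psi\}}\fch_{\{\Psi<0\}}(\Psi^--L_Iu)$.
\end{remark}

We end with examples, in which $\kappa>0$ is the strike. A nonnegative
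supermartingale stays at zero once it reaches it, so the set $\{u=0\}$
does not contribute to (\ref{eep}). If $\psi$ agrees near $x$ with an
affine function $l(x)=c_0+\sum_ic_ix_i$, then
\begin{equation}\label{affine}
h(t,\ln x)=\fch_{\{u(t,x)=\psi(x)\}}\Big(rc_0+\sum_i\delta_ic_ix_i
-\int\big(u(t,xe^y)-l(xe^y)\big)\,\nu(dy)\Big).
\end{equation}
At kinks, where a degenerate process may spend positive time, $h$ is given
by (\ref{hdef}).

\begin{example}
\underline{Index and spread options, max calls, min puts.} These payoffs
are convex and piecewise affine, and $w_1$ is a weight by the martingale
condition. So (\ref{eep}), Theorem \ref{threg} and Corollary \ref{corfit}
apply in every model (\ref{model}), with no further assumption. For $d=1$
and $l(x)=\kappa-x$, (\ref{affine}) is the density found by Lamberton and
Mikou (2013).
\end{example}

\begin{example}
\underline{Geometric and power-product calls.} Let
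$\psi(x)=((x_1\cdots x_d)^\gamma-\kappa)^+$ with $\gamma>0$. Then $g$ is
convex, although $\psi$ is not when $d\ge2$. With
$w(z)=1+e^{\gamma(z_1+\dots+z_d)}$, the same results apply as soon as
$Ee^{\gamma(\xi^1_T+\dots+\xi^d_T)}<\infty$, that is, as soon as the
European price is finite.
\end{example}

\begin{example}
\underline{Min calls, capped calls and butterflies.} These payoffs are
piecewise affine, hence DC, and they have concave kinks. By Corollary
\ref{coreep}(iii), formula (\ref{eep}) holds for them in every pure jump
model. For instance, let $\psi(x)=(\min_ix_i-\kappa)^+$. Where the minimum
exceeds $\kappa$ and is attained only by $x_i$, the density is
(\ref{affine}) with $l(x)=x_i-\kappa$. In the Black and Scholes model, by
contrast, the premium of the min call contains a local time term (Detemple,
Feng and Tian (2003)). Theorem \ref{thmain} bounds such a term but does not
compute it.
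\end{example}

\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt\parsep=1pt}
\item Bayraktar, E., and Xing, H. (2012). Regularity of the optimal
stopping problem for jump diffusions. \emph{SIAM J. Control Optim.} 50.
arXiv:0902.2479.
\item Borrin, H., and Marcon, D. (2021). An obstacle problem arising from
American options pricing: regularity of solutions. arXiv:2107.03254.
\item Caffarelli, L., and Figalli, A. (2013). Regularity of solutions to
the parabolic fractional obstacle problem. \emph{J. Reine Angew. Math.}
680.
\item Caffarelli, L., and Friedman, A. (1979). Continuity of the
temperature in the Stefan problem. \emph{Indiana Univ. Math. J.} 28.
\item Carlen, E., and Protter, P. (1992). On semimartingale decompositions
of convex functions of semimartingales. \emph{Illinois J. Math.} 36.
\item De Angelis, T., and Peskir, G. (2020). Global $C^1$ regularity of the
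value function in optimal stopping problems. \emph{Ann. Appl. Probab.} 30.
arXiv:1812.04564.
\item Detemple, J., Feng, S., and Tian, W. (2003). The valuation of
American call options on the minimum of two dividend-paying assets.
\emph{Ann. Appl. Probab.} 13.
\item El Karoui, N. (1981). Les aspects probabilistes du contr\^ole
stochastique. \emph{Lecture Notes in Math.} 876. Springer.
\item El Karoui, N., Kapoudjian, C., Pardoux, E., Peng, S., and Quenez,
M.-C. (1997). Reflected solutions of backward SDE's, and related obstacle
problems for PDE's. \emph{Ann. Probab.} 25.
\item El Karoui, N., Lepeltier, J.-P., and Millet, A. (1992). A
probabilistic approach to the reduite in optimal stopping. \emph{Probab.
Math. Statist.} 13.
\item Jacka, S. D. (1993). Local times, optimal stopping and
semimartingales. \emph{Ann. Probab.} 21.
\item Jacka, S. D., and Norgilas, D. (2019). On the compensator in the
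Doob--Meyer decomposition of the Snell envelope. \emph{SIAM J. Control
Optim.} 57. arXiv:1703.08413.
\item Jacod, J., and Shiryaev, A. N. (2003). \emph{Limit Theorems for
Stochastic Processes}, 2nd ed. Springer.
\item Jaillet, P., Lamberton, D., and Lapeyre, B. (1990). Variational
inequalities and the pricing of American options. \emph{Acta Appl. Math.}
21.
\item Klimsiak, T., and Rozkosz, A. (2016). The early exercise premium
representation for American options on multiply assets. \emph{Appl. Math.
Optim.} 73. arXiv:1306.2014.
\item Klimsiak, T., and Rozkosz, A. (2018). The valuation of American
options in a multidimensional exponential L\'evy model. \emph{Math.
Finance} 28. arXiv:1602.08887.
\item Kobylanski, M., and Quenez, M.-C. (2012). Optimal stopping time
problem in a general framework. \emph{Electron. J. Probab.} 17.
\item Lamberton, D., and Mikou, M. (2012). The smooth-fit property in an
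exponential L\'evy model. \emph{J. Appl. Probab.} 49.
\item Lamberton, D., and Mikou, M. (2013). Exercise boundary of the
American put near maturity in an exponential L\'evy model. \emph{Finance
Stoch.} 17. arXiv:1105.0284.
\item Last, G., and Penrose, M. (2017). \emph{Lectures on the Poisson
Process}. Cambridge University Press.
\item Pham, H. (1997). Optimal stopping, free boundary, and American option
in a jump-diffusion model. \emph{Appl. Math. Optim.} 35.
\item Rockafellar, R. T. (1970). \emph{Convex Analysis}. Princeton
University Press.
\item Sato, K. (1999). \emph{L\'evy Processes and Infinitely Divisible
Distributions}. Cambridge University Press.
\item Tsirelson, B. (1997). Triple points: from non-Brownian filtrations to
harmonic measures. \emph{Geom. Funct. Anal.} 7.
\item Warren, J. (1999). On the joining of sticky Brownian motion.
\emph{S\'eminaire de Probabilit\'es} 33, 257--266.
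\end{list}}

\end{document}
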